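\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\hk}{\mathfrak h}
\newcommand{\lk}{\mathfrak l}
\newcommand{\mk}{\mathfrak m}
\newcommand{\ak}{\mathfrak a}
\newcommand{\ok}{\mathfrak o}
\newcommand{\CC}{\mathbb C}
\newcommand{\Bs}{\mathscr B}
\newcommand{\Us}{\mathscr U}
\newcommand{\Zs}{\mathscr Z}
\newcommand{\La}{\Lambda}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dup}{\operatorname{dup}}
\newcommand{\iiso}{\overset{\mathrm i}{\simeq}}
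\newcommand{\ip}[2]{(#1\,|\,#2)}
\newcommand{\sn}[1]{\langle #1\rangle}

\begin{document}

\title{Isomorphism and isometry of quadratic Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quadratic Lie algebras. Invariants. Koszul map. Nilpotent Lie algebras.}
\subjclass[2020]{17B05, 17B30, 17B56}

\begin{abstract}
We show that a complex quadratic Lie algebra is determined, up to isometric isomorphism, by its Lie algebra and the cohomology class of its 3-form. The linear type of the 3-form depends on the Lie algebra alone. Isomorphism implies isometric isomorphism for nilpotent quadratic Lie algebras up to dimension 11, and for metabelian ones up to dimension 13. Both bounds are optimal.
\end{abstract}

\maketitle

\section{Introduction}

Call a non-degenerate invariant symmetric bilinear form on a Lie algebra a \emph{metric}. A quadratic Lie algebra is a finite-dimensional complex Lie algebra $\g$ with a metric $B$. Its bracket is encoded by the closed 3-form
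\[ I(X,Y,Z)=B([X,Y],Z). \]
We write $\g\simeq\g'$ for isomorphism of Lie algebras and $\g\iiso\g'$ for isometric isomorphism (\emph{i-isomorphism}).

Duong, Pinczon and Ushirobira \cite{DPU} introduced the number
\[ \dup(\g)=\dim\{\xi\in\g^*\mid \xi\wedge I=0\}, \]
and called a non-Abelian $\g$ \emph{singular} when this number is not zero. By classifying the singular algebras, they proved two results:
\begin{itemize}
\item $\dup(\g)$ is invariant under isomorphism \cite[Theorem 8]{DPU};
\item isomorphic solvable singular algebras are i-isomorphic \cite[Theorem 6]{DPU}.
\end{itemize}
Our purpose is to find the general form of both statements. The first holds for every linear invariant of $I$ (Proposition \ref{cube}):

\bigskip
\noindent{\sc Theorem 1:}
{\em If $\g\simeq\g'$, there is a linear bijection $A:\g\to\g'$ such that $I={}^tA(I')$.}
\bigskip

The second is the case $[I]=[I']=0$ of a criterion valid for all quadratic Lie algebras (Proposition \ref{moser}):

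\bigskip
\noindent{\sc Theorem 2:}
{\em One has $\g\iiso\g'$ if, and only if, there is a Lie algebra isomorphism $A:\g\to\g'$ such that $[I]={}^tA[I']$ in $H^3(\g,\CC)$.}
\bigskip

Let $\Bs(\g)$ be the space of invariant symmetric bilinear forms on $\g$. For $S\in\Bs(\g)$, put $I_S(X,Y,Z)=S([X,Y],Z)$. The \emph{Koszul map} is
\[ K:\Bs(\g)\to H^3(\g,\CC),\qquad K(S)=[I_S]. \]
It classifies the metrics on a given Lie algebra (Corollary \ref{moduli}):

\bigskip
\noindent{\sc Theorem 3:}
{\em Assume that $\g$ has a metric. Then $K$ induces a bijection from the set of i-isomorphism classes of metrics on $\g$ onto the quotient of a non-empty Zariski-open subset of $\im(K)$ by a finite linear group.}
\bigskip

Thus there is either a single class or a continuous family of classes, with $\operatorname{rank}(K)$ parameters.

The closest earlier work is by Conti, del Barco and Rossi \cite{CBR} and by Cornulier \cite{Cor}. In \cite{CBR}, uniqueness of the metric is shown to be equivalent to a condition on derivations, called \emph{solitary}. By Lemma \ref{tangent}, this is the case $K=0$ of Theorem 3. Actions of cohomogeneity one are also treated there. Our proof of Theorem 2 is a finite-dimensional version of Moser's argument \cite{Mos}; an analogous principle for cyclic $A_\infty$-algebras is due to Kontsevich and Soibelman (see \cite{CL}).

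It remains to know when $K$ vanishes. For solvable Lie algebras, Cornulier proved that it does up to dimension 8 and not in dimension 9. For nilpotent Lie algebras, he proved vanishing up to dimension 9 and found a counterexample of dimension 12 and nilpotency class 7. Real nilpotent Lie algebras of dimension 10 are covered in \cite{CBR}. Both positive results for nilpotent algebras use Kath's classification \cite{Kat}, which stops at dimension 10, so dimension 11 was left open. Cornulier also left open whether $K$ vanishes for all \emph{metabelian} Lie algebras (those with $[\g,\g]$ Abelian) or, equivalently, for all 3-step nilpotent ones. We settle both problems, with optimal bounds (Propositions \ref{metab}, \ref{nilp} and \ref{sharp}):

\bigskip
\noindent{\sc Theorem 4:}
{\em
\begin{enumerate}
\item The implication $\g\simeq\g'\Rightarrow\g\iiso\g'$ holds for all nilpotent quadratic Lie algebras of dimension $n$ if, and only if, $n\le 11$.
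\item It holds for all metabelian quadratic Lie algebras of dimension $n$ if, and only if, $n\le 13$.
\end{enumerate}}
\bigskip

Quadratic structures need not be assumed, and the field plays no role (Corollary \ref{fields}):

\bigskip
\noindent{\sc Theorem 5:}
{\em Over any field of characteristic zero, the least dimension of a nilpotent Lie algebra with non-zero Koszul map is $12$. For metabelian Lie algebras, and for 3-step nilpotent ones, it is $14$.}
\bigskip

Section \ref{prelim} fixes the notation. Theorems 1--3 are proved in Section \ref{general}. The positive parts of Theorem 4 occupy Sections \ref{secmeta}--\ref{secnil}; they use no classification of quadratic Lie algebras and no computer calculation. Section \ref{secex} contains the counterexamples. A fact of linear algebra is proved in the Appendix.

\section{Preliminaries}\label{prelim}

\subsection{} Let $(\g,B)$ be a quadratic Lie algebra, with center $\Zs(\g)=[\g,\g]^\perp$. Let $\phi:\g\to\g^*$ be the isomorphism given by $B$, and $\ip{\cdot}{\cdot}$ the induced form on $\g^*$. We omit the sign $\wedge$ in products of forms, and $\sn{\cdots}$ denotes a linear span. For $\xi\in\g^*$, $\iota_\xi$ is the odd derivation of $\La\g^*$ with $\iota_\xi\eta=\ip\xi\eta$.

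We normalize the Chevalley--Eilenberg differential by $d\xi(X,Y)=\xi([X,Y])$. Then
\begin{equation}\label{dI}
d\xi=\iota_\xi I,\qquad dI=\sum_i d\xi_i\,d\xi^i=0,
\end{equation}
where $(\xi_i)$ and $(\xi^i)$ are bases of $\g^*$ dual for $\ip\cdot\cdot$. Conversely, a 3-form on a quadratic vector space that satisfies the second identity defines a quadratic Lie algebra \cite{PU}.

We write $\Theta\equiv\Theta'$ when two 3-forms differ by an exact form. We say that $(\g,B)$ is \emph{exact} if $I\equiv0$.

\subsection{} Identify $\Omega\in\La^2\g^*$ with the skew-symmetric map $\xi\mapsto\iota_\xi\Omega$ of $\g^*$. Linear maps of $\g^*$ act on $\La\g^*$ as derivations. The map $\xi\eta$ sends $I$ to $\eta\,d\xi-\xi\,d\eta=d(\xi\eta)$. Therefore
\begin{equation}\label{skew}
\Omega\cdot I=d\Omega\equiv0\qquad\text{for every skew-symmetric map }\Omega.
\end{equation}

\begin{defn}
A \emph{weighting} of a quadratic vector space is a decomposition $\bigoplus_{w\in\mathbb Q}E_w$ such that $E_w\perp E_{w'}$ whenever $w+w'\ne1$.
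\end{defn}

A weighting of $\g^*$ grades $\La\g^*$, so $I=\sum_w I_w$. All our proofs of exactness end with the next Lemma. When $I=I_1$, it is a case of Cornulier's vanishing theorem for graded Lie algebras \cite{Cor}.

\begin{lem}\label{weights}
If $I_w\equiv0$ for all $w\neq1$, then $I\equiv0$.
\end{lem}

\begin{proof}
The map equal to $w-\frac12$ on $E_w$ is skew-symmetric. By \eqref{skew}, $\sum_w(w-\frac32)I_w\equiv0$. Hence $I_1\equiv0$ too.
\end{proof}

When this Lemma applies to a weighting, we say that the weighting \emph{concludes}.

\subsection{}\label{adapted} Every $\g$ is the orthogonal sum of a central ideal and an ideal with totally isotropic center \cite{PU,DPU}. A central summand has no effect on exactness, as one sees by pull-back and restriction. So, to prove exactness, we may assume that $\g\ne0$ is \emph{reduced}, that is, $\Zs(\g)\subset[\g,\g]$.

Let $V=\phi(\Zs(\g))$ be the space of closed 1-forms, and choose a complement $M$ of $V$ in $V^\perp=\phi([\g,\g])$. Then:
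\begin{equation}\label{pair}
\begin{gathered}
V^\perp=V\oplus M,\qquad I\in\La^3(V\oplus M),\\
dV=0,\qquad d\text{ is injective on }M.
\end{gathered}
\end{equation}
Put $r=\dim V$ and $k=\dim M$, so that $\dim\g=2r+k$. Sorting terms by their degree in $M$, we write
\[ I=\gamma+\alpha+\rho+I_M, \]
with $\gamma\in\La^3V$, $\alpha\in\La^2V\otimes M$, $\rho\in V\otimes\La^2M$ and $I_M\in\La^3M$. The quotient $\mk=[\g,\g]/\Zs(\g)$ is a quadratic Lie algebra with 3-form $I_M$, and $\rho$ describes the action on $\mk$ of a complement of $[\g,\g]$. In particular, $\g$ is metabelian if, and only if, $\rho=I_M=0$.

The space $M^\perp$ is the sum of $V$ and an isotropic subspace dual to $V$. This has two consequences.
\begin{itemize}
\item Any grading of $V$ and any weighting of $M$ extend together to a weighting of $\g^*$. \emph{Vectors of $M$ whose weight is not specified have weight $\frac12$.}
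\item Any linear map $A$ of $V$ extends to a skew-symmetric map that kills $M$, so $A\cdot I\equiv0$.
\end{itemize}
We write $(u\mapsto v)$ for the map that sends the basis vector $u$ to $v$ and kills the other basis vectors.

\section{The general case}\label{general}

\subsection{} We begin with Theorem 1. After transport of structure, it concerns two metrics on one Lie algebra.

\begin{prop}\label{cube}
Let $B$ and $B'$ be metrics on $\g$. There exists $P\in\GL(\g)$, commuting with $\ad(\g)$, such that $I_{B'}={}^tP(I_B)$.
\end{prop}

\begin{proof}
Write $B'(X,Y)=B(DX,Y)$. The map $D$ is invertible, is symmetric for $B$ and commutes with $\ad(\g)$. Being invertible, it has a cube root $P$ that is a polynomial in $D$. Then $P$ has the same three properties, and
\[ B([PX,PY],PZ)=B(P^3[X,Y],Z)=B'([X,Y],Z).\qedhere \]
\end{proof}

Since $\dup(\g)$ depends only on the $\GL(\g)$-orbit of $I$, we recover its invariance under isomorphism.

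\subsection{} The following Lemma expresses, in the presence of a metric, part of an exact sequence found in \cite{Pir,NW}.

\begin{lem}\label{tangent}
Let $B$ be a metric on $\g$. Then $\ker(K)$ is the set of forms $B(E\,\cdot,\cdot)+B(\cdot,E\,\cdot)$, where $E$ is a derivation of $\g$.
\end{lem}

\begin{proof}
Linear maps $E$ of $\g$ correspond to pairs $(S,\Omega)$, with $S$ symmetric and $\Omega$ skew-symmetric, by the formula $2B(EX,Y)=S(X,Y)+\Omega(X,Y)$. Here $S=B(E\,\cdot,\cdot)+B(\cdot,E\,\cdot)$. If $S$ is invariant, then
\begin{align*}
2B\big([EX,Y]&+[X,EY]-E[X,Y],Z\big)\\
&=2B(EX,[Y,Z])+2B(EY,[Z,X])-2B(E[X,Y],Z)\\
&=(I_S-d\Omega)(X,Y,Z).
\end{align*}
Thus $I_S=d\Omega$ implies that $E$ is a derivation. Conversely, if $E$ is a derivation, then $S$ is invariant because $\Aut(\g)$ preserves $\Bs(\g)$, and the formula gives $I_S=d\Omega$.
\end{proof}

\begin{prop}\label{moser}
Let $G$ be the identity component of $\Aut(\g)$. Two metrics $B$ and $B'$ on $\g$ lie in the same $G$-orbit if, and only if, $K(B)=K(B')$.
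\end{prop}

\begin{proof}
By Lemma \ref{tangent}, the tangent space at $B$ to the orbit $G\cdot B$ is $\ker(K)$, whichever metric $B$ we take. The metrics span $\Bs(\g)$. Hence the Lie algebra of $G$, and so $G$ itself, acts trivially on $\Bs(\g)/\ker(K)$. This proves that $K$ is constant on orbits.

Let $F$ be the set of metrics in the affine space $B+\ker(K)$. It is a non-empty Zariski-open subset of that space, so it is connected. It is $G$-stable, and each orbit in $F$ is open because it has the dimension of $F$. Therefore $F$ is a single orbit.
\end{proof}

Theorem 2 follows. Its condition is plainly necessary. If it holds, the metrics $B$ and $B'(A\,\cdot,A\,\cdot)$ on $\g$ have the same image under $K$, so they differ by an automorphism.

\begin{cor}\label{moduli}
Assume that $\g$ has a metric. Let $\Us$ be the image under $K$ of the set of metrics, and $\Gamma$ the image of $\Aut(\g)$ in $\GL(\im K)$. Then $\Us$ is Zariski-open in $\im(K)$, $\Gamma$ is finite, and $K$ identifies the set of i-isomorphism classes of metrics with $\Us/\Gamma$.

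In particular, if $(\g,B)$ is not exact, then $(\g,\lambda B)\iiso(\g,B)$ for only finitely many $\lambda\in\CC^*$.
\end{cor}

\begin{proof}
Surjective linear maps are Zariski-open. The group $G$ acts trivially on $\im(K)$ and has finite index in the algebraic group $\Aut(\g)$. The rest is Proposition \ref{moser}.
\end{proof}

\begin{rem}
A solvable singular algebra is a double extension of a quadratic vector space \cite[Theorem 2]{DPU}. So $I=x\Omega$, where $x$ and $x'$ are isotropic, $\ip x{x'}=1$ and $\Omega\in\La^2\sn{x,x'}^\perp$. Give $x$, $\sn{x,x'}^\perp$ and $x'$ the weights $0$, $\frac12$ and $1$. This weighting concludes, and Theorem 2 then gives \cite[Theorem 6]{DPU}.
\end{rem}

\section{The metabelian case}\label{secmeta}

\begin{prop}\label{metab}
A metabelian quadratic Lie algebra of dimension at most $13$ is exact.
\end{prop}

\begin{proof}
We use (\ref{adapted}), so $I=\alpha+\gamma$ and $2r+k\le13$. The space $W=dM\subset\La^2V$ has dimension $k$. Since $d(mv)=(dm)v$ for $m\in M$ and $v\in V$, we have
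\[ VW\equiv0. \]
If $k=0$, weight $\frac13$ on $V$ concludes. If $VW=\La^3V$, weight $\frac14$ on $V$ concludes. We recall that a 3-form in at most four variables is decomposable.

\medskip\noindent\emph{Case 1: $k=1$.}
By \eqref{dI}, a generator of $W$ has square zero, so $W=\CC xy$. Write $V=\sn{x,y}\oplus U$, where $\dim U\le4$, and give $x$ and $y$ weight $\frac14$. We have $xyV\equiv0$. Let $\gamma_0$ be the component of $\gamma$ in $\La^3U$. If $\gamma_0=0$, weight $\frac38$ on $U$ concludes.

Otherwise $\gamma_0=uvw$. Complete $u,v,w$ to a basis of $U$ by a vector $s$, if needed. By adding combinations of $x$ and $y$ to $u,v,w$, we remove from $\gamma$ its terms in $\sn{x,y}\La^2\sn{u,v,w}$. Then weight $\frac13$ on $u,v,w$ and weight $\frac5{12}$ on $s$ conclude.

\medskip From now on $k\ge2$, so $3\le r\le5$.

\medskip\noindent\emph{Case 2: $W\subset xV$ for some $x\in V$.}
Write $V=\CC x\oplus U$ and $\gamma=\gamma_0+x\theta$, with $\gamma_0\in\La^3U$ and $\theta\in\La^2U$. If $\gamma_0=0$, weight $0$ on $x$ and weight $\frac12$ on $U$ conclude.

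Otherwise $\gamma_0=uvw$. When $r=5$, complete $u,v,w$ to a basis of $U$ by a vector $s$, chosen with $xs\in W$ if this is possible. Adding multiples of $x$ to $u,v,w$, we may assume that $\theta\in s\sn{u,v,w}$, or that $\theta=0$ when $r=4$. Give $x$ weight $\frac16$ and $u,v,w$ weight $\frac13$. If $W\subset x\sn{u,v,w}$, weight $\frac12$ on $s$ concludes. If not, then $xs\in W$, so $x\theta\equiv0$, and weight $\frac13$ on $s$ concludes.

\medskip\noindent\emph{Case 3: Case 2 does not hold, and $W\subset\La^2U$ for a subspace $U\subset V$ of dimension $\min(r,4)$.}
We claim that $UW=\La^3U$. This is clear if $\dim U=3$. If $\dim U=4$ and the claim fails, duality gives a non-zero $x\in U$ with $xW=0$, which is Case 2. This settles $r\le4$. If $V=U\oplus\CC s$, weight $\frac14$ on $U$ and weight $\frac12$ on $s$ conclude.

\medskip\noindent\emph{Case 4: $r=5$, $k\le3$, and Cases 2 and 3 do not hold.}
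Let $W^\circ=\{\varphi\in\La^2V\mid\varphi W=0\}$. It is the annihilator of $VW$ for the pairing $\La^2V\times\La^3V\to\La^5V$, so we may assume that $W^\circ\neq0$. If $\varphi$ has rank 4 and support $U$, then $\varphi W=0$ forces $W\subset\La^2U$. Hence all elements of $W^\circ$ are decomposable. Since $\varphi\mapsto\varphi\gamma$ is a linear form, we can choose a non-zero $xy\in W^\circ$ such that
\[ \text{(i)}\ \ xy\gamma=0\qquad\text{or}\qquad\text{(ii)}\ \ W^\circ=\CC xy. \]
Write $V=\sn{x,y}\oplus U$. As $xyW=0$, we have
\[ \alpha=m_0\,xy+\alpha_1,\qquad m_0\in M,\quad \alpha_1\in M\sn{x,y}U. \]
The $U$-components of $\alpha_1$ span $U$, since we are not in Case 3. Multiplying $W$ by $x$ and by $y$, we get $xyV\subset VW$.

\smallskip
Assume first that $xy\notin W$. Then the $M$-components of $\alpha_1$ span $M$, because a vector $\xi\in M$ orthogonal to them has $d\xi\in\CC xy$. Let $A$ run over the linear maps of $V$ that kill $x,y$ and send $U$ into $\sn{x,y}$. The forms $A\cdot\alpha$ fill $xyM$. The form $A\cdot\gamma$ lies in $xyV$ in case (i), and in $\sn{x,y}\La^2V=VW$ in case (ii). Since $A\cdot I\equiv0$, we obtain $xyM\equiv0$. In case (i), weight $0$ on $x,y$ and weight $\frac12$ on $U$ conclude. In case (ii), weight $\frac16$ on $x,y$ and weight $\frac13$ on $U$ conclude.

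\smallskip
Assume now that $xy\in W$. Since the $U$-components span $U$, we must have $k=3$ and
\[ \alpha=m_0\,xy+m_1(xa_1+yb_1)+m_2(xa_2+yb_2), \]
where $(m_0,m_1,m_2)$ is a basis of $M$ and $a_1,b_1,a_2,b_2$ span $U$. The plane $\sn{m_1,m_2}$ is not totally isotropic, so we can arrange that $\ip{m_1}{m_2}=0$ and $\ip{m_2}{m_2}=1$. Then \eqref{dI} reads
\[ \ip{m_1}{m_1}\,a_1b_1+a_2b_2=0. \]
If $\ip{m_1}{m_1}\ne0$, the four vectors span at most a plane, a contradiction. So $e=m_1$ is isotropic and $a_2b_2=0$.

Put $t=m_2$, and let $p\in M$ be the isotropic vector orthogonal to $t$ with $\ip ep=1$. After a change of basis of $\sn{x,y}$, we have $\alpha_1=e(xu+yv)+t\,xw$ for a basis $(u,v,w)$ of $U$. Adding multiples of $y$ to $u$ and $w$, we may assume that $m_0\in\CC p$. Now
\[ W=\sn{xy,\ xu+yv,\ xw}, \]
so $VW$ contains every monomial of $\La^3V$ other than $uvw$ and $yuw$. The weights $\frac1{18}(3,5,7,5,6,8,9,10)$ on $(x,y,u,v,w,e,t,p)$ give weight 1 to these two monomials and to $\alpha$. They conclude.
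\end{proof}

\section{Nilpotent algebras with two generators}\label{sectwo}

The goal of this Section is:

\begin{prop}\label{two}
A nilpotent quadratic Lie algebra $\g$ of dimension $10$ or $11$ with $\dim(\g/[\g,\g])=2$ is exact.
\end{prop}

\subsection{} We present $\g$ as a quadratic extension, following \cite{Bor,KO}. The algebra $\ad(\g)$ lies in a Borel subalgebra of $\ok(\g)$, so $\g$ has a totally isotropic ideal $\mathfrak i$ of dimension 5. Then $L=\phi(\mathfrak i)$ is the dual of $\lk=\g/\mathfrak i^\perp$, a 5-dimensional nilpotent Lie algebra with two generators. There are three such Lie algebras \cite{dG}. In a suitable basis $(e^1,\dots,e^5)$ of $L$, with $e^{ij}=e^ie^j$, they are given by
\[ de^1=de^2=0,\qquad de^3=e^{12},\qquad de^4=e^{13}, \]
together with
\[ de^5=e^{23}\qquad\text{or}\qquad de^5=e^{14}+\varepsilon e^{23},\quad\varepsilon\in\{0,1\}. \]

Choose a totally isotropic family $(p_i)$ in $\g^*$ with $\ip{p_i}{e^j}=\delta_{ij}$. In dimension 11, add a vector $t$ orthogonal to all $e^i$ and $p_i$, with $\ip tt=-1$. By \eqref{dI},
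\[ I=\mu+t\alpha+\gamma,\qquad \mu=\sum_ip_i\,de^i,\qquad d\alpha=0,\qquad d\gamma=\tfrac12\alpha^2, \]
where, in this Section only, $\alpha\in\La^2L$ and $\gamma\in\La^3L$. In dimension 10 we put $\alpha=0$.

For $\tau\in L$, the isometry $\exp(t\tau)$ replaces $\alpha$ by $\alpha-d\tau$ and modifies $\gamma$. For $\sigma\in\La^2L$, the isometry $\exp(\sigma)$ only adds $d\sigma$ to $\gamma$. Automorphisms of $\lk$ extend to isometries that fix $\mu$ and $t$. So we may normalize $\alpha$ modulo $dL$ and $\Aut(\lk)$, and then $\gamma$ modulo $d\La^2L$.

Call a linear map $D$ of $L$ \emph{admissible} if it commutes with $d$. Its skew-symmetric extension that kills $t$ and preserves $\sn{p_1,\dots,p_5}$ kills $\mu$. So $t\,D\alpha+D\gamma\equiv0$. Also $d(t\tau)=-\alpha\tau-t\,d\tau$. Hence
\begin{equation}\label{rel}
D\text{ admissible and }D\alpha=d\tau\quad\Longrightarrow\quad D\gamma-\alpha\tau\equiv0.
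\end{equation}

Below, we list weights for $(e^1,\dots,e^5)$ that are preserved by $d$. We give $t$ the weight $\frac12$ and $p_i$ the weight complementary to that of $e^i$. Then $\mu$ has weight 1.

\subsection{} Assume that $de^5=e^{23}$. Then
\[ d\La^2L=\sn{e^{123},\ e^{124},\ e^{125},\ e^{135}-e^{234}}. \]
The space $H^2(\lk)$ has basis $e^{14},\ e^{15}+e^{24},\ e^{25}$, and $H^3(\lk)$ has basis $e^{134},e^{135},e^{235}$. The group $\GL(2)\subset\Aut(\lk)$ acts on $H^2(\lk)$ as on binary quadratic forms, up to a power of the determinant. So $\alpha$ is $0$, $e^{15}+e^{24}$ or $e^{14}$. Put
\[ \gamma_0=ae^{134}+be^{135}+ce^{235}. \]

\smallskip\noindent(i) If $\alpha=0$, then $\gamma=\gamma_0$, and the weights $\frac16(1,1,2,3,3)$ conclude.

\smallskip\noindent(ii) If $\alpha=e^{15}+e^{24}$, then $\gamma=e^{345}+\gamma_0$. Apply \eqref{rel} to $(e^5\mapsto e^1)$ and to $(e^4\mapsto e^2)$, with $\tau=0$. This gives $e^{134}\equiv e^{235}\equiv0$. Apply it to $(e^4\mapsto e^1)$, with $\tau=-e^3$. This gives $-2e^{135}-e^{234}\equiv0$, so $e^{135}\equiv0$. The weights $\frac18(1,1,2,3,3)$ conclude.

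\smallskip\noindent(iii) If $\alpha=e^{14}$, then $\gamma=\gamma_0$. The map $(e^4\mapsto e^2)$, with $\tau=e^3$, gives $e^{134}\equiv0$. If $c=0$, the weights $\frac1{12}(1,3,4,5,7)$ conclude. If $c\neq0$, the map $(e^2\mapsto e^1)+(e^5\mapsto e^4)$, with $\tau=0$, gives $2ce^{135}\equiv0$. Then the weights $\frac1{10}(1,2,3,4,5)$ conclude.

\subsection{} Assume that $de^5=e^{14}+\varepsilon e^{23}$. Then
\begin{align*}
d\La^2L&=\sn{e^{123},\ e^{124},\ e^{125}+e^{134},\ e^{135}-\varepsilon e^{234}},\\
d\La^3L&=\sn{e^{1234},\ e^{1235},\ e^{1245}},
\end{align*}
with $de^{245}=e^{1235}$ and $de^{345}=e^{1245}$. The space $H^2(\lk)$ has basis $e^{15}+\varepsilon e^{24}$, $e^{23}$, $e^{25}-e^{34}$. The space $H^3(\lk)$ has basis $e^{145}-\varepsilon e^{235}$, $e^{234}$, $e^{134}$. Since $\alpha^2$ has no term $e^{2345}$, the class $e^{25}-e^{34}$ does not occur in $\alpha$. Therefore
\begin{align*}
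\alpha&=a(e^{15}+\varepsilon e^{24})+be^{23},\\
\gamma&=\varepsilon a^2e^{345}+ab\,e^{245}+f(e^{145}-\varepsilon e^{235})+ge^{234}+he^{134}.
\end{align*}
The following maps are admissible:
\[ D_1=(e^2\mapsto e^1)+\varepsilon(e^5\mapsto e^4),\quad D_2=(e^4\mapsto e^2)+(e^5\mapsto e^3),\quad D_3=(e^5\mapsto e^2). \]
When $a\ne0$, relation \eqref{rel} with $D=0$ and $\tau=e^2$ gives $e^{125}\equiv e^{134}\equiv0$.

\smallskip\noindent(i) \emph{$a\ne0$ and $\varepsilon=1$.} Modulo $dL$, the automorphism $\exp(sD_1)$ changes $b$ into $b-2as$. So we may assume that $b=0$. The pair $(D_3,ae^3)$ in \eqref{rel} gives
\[ a^2(e^{135}+2e^{234})\equiv0,\qquad\text{so}\quad e^{234}\equiv0. \]
The pair $(D_2,ae^4)$ gives $a^2(e^{145}-e^{235})\equiv0$. The weights $\frac1{12}(1,2,3,4,5)$ conclude.

\smallskip\noindent(ii) \emph{$a\ne0$ and $\varepsilon=0$.} The pairs $(D_2,ae^4)$ and $(D_1,be^4)$ give
\[ a^2e^{145}-2ab\,e^{234}\equiv0,\qquad 2ab\,e^{145}-b^2e^{234}\equiv0. \]
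If $b\ne0$, then $e^{145}\equiv e^{234}\equiv0$, and the weights $\frac1{14}(1,3,4,5,6)$ conclude. If $b=0$, then $e^{145}\equiv0$, and the weights $\frac1{18}(1,5,6,7,8)$ conclude.

\smallskip\noindent(iii) \emph{$a=0$.} Recall that $\sn{e^1,e^2}$ contains all closed 1-forms of $\g$. If $f=0$, then $I$ does not involve $e^5$, so $p_5$ is closed. Hence $f\neq0$. The pair $(D_2,0)$ gives $f(e^{125}-e^{134})\equiv0$, so $e^{134}\equiv0$. If $b=\varepsilon=0$, the weights $\frac1{12}(1,3,4,5,6)$ conclude.

Otherwise, the form $v=\varepsilon(p_5-fe^5)+bt$ does not lie in $\sn{e^1,e^2}$, and
\[ dv=-(b^2+2\varepsilon f)e^{23}. \]
So $b^2+2\varepsilon f\ne0$. The pair $(D_1,be^4)$ gives $(b^2+2\varepsilon f)e^{234}\equiv0$, and the weights $\frac1{10}(1,2,3,4,5)$ conclude.

\smallskip This proves Proposition \ref{two}. \qed

\section{The nilpotent case}\label{secnil}

\subsection{} We return to the notation of (\ref{adapted}), with $\g$ reduced and nilpotent. The proof of the next Lemma is a classical non-embedding argument (compare \cite{Chao}).

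\begin{lem}\label{abel}
If $k\le5$, then $I_M=0$.
\end{lem}

\begin{proof}
Suppose that $\mk$ is not Abelian. A non-zero 3-form involves at least three variables, so $\dim[\mk,\mk]\ge3$. Hence the nilpotent Lie algebra $\mk$ has exactly two generators, and $\hk=\mk/[\mk,[\mk,\mk]]$ is the 3-dimensional Heisenberg algebra.

By Engel's theorem, $\g$ acts on $\hk$ by strictly triangular $3\times3$ matrices. So $[\g,\g]$ acts through a space of dimension at most 1. But it acts through $\ad(\hk)$, which has dimension 2. This is a contradiction.
\end{proof}

\begin{prop}\label{nilp}
A nilpotent quadratic Lie algebra of dimension at most $11$ is exact.
\end{prop}

We have $r\geq2$ and $2r+k\le11$. If $k\ge6$, then $r=2$ and Proposition \ref{two} applies. So assume that $k\le5$, hence $I_M=0$. By Proposition \ref{metab}, we may also assume that $\rho\ne0$.

The components of $\rho$ in $\La^2M=\ok(M)$ span a space $\ak\neq0$ of nilpotent maps. These maps commute, because $[\g,\g]$ acts trivially on $\mk$. In particular $k\ge3$, so $r\le4$.

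If $r=2$, we add a central hyperbolic plane to $\g$ and one of its isotropic coordinates to $V$. This preserves \eqref{pair}, $M$ and $\ak$, which is all that we use below. We are left with
\[ r=3,\ k\le5\qquad\text{or}\qquad r=4,\ k=3. \]
If $r=3$, then $\La^3V\equiv0$. Indeed, $\ak$ kills a non-zero $\xi\in M$; then $d\xi$ is a non-zero element of $\La^2V$, and $(d\xi)V\equiv0$. We now follow the two cases of Lemma \ref{app}.

\subsection{} Assume that $\ak\subset e\wedge e^\perp$, with $e\in M$ isotropic. Write $M=\sn{e,p}\oplus M_0$ as an orthogonal sum, with $p$ isotropic and $\ip ep=1$. Then
\[ I=e\beta+p\omega+\alpha_0+e\eta+\gamma, \]
where $0\ne\beta\in V\otimes M_0$, $\alpha_0\in\La^2V\otimes M_0$ and $\omega,\eta\in\La^2V$. We have $\omega=de\ne0$. The component of \eqref{dI} in $\La^3V\otimes M_0$ is $\omega\beta=0$. Hence
\[ \omega=xy,\qquad\beta=xn_1+yn_2,\qquad x,y\in V,\quad n_1,n_2\in M_0. \]

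\medskip\noindent\emph{The case $r=4$.} Here $M_0=\CC t$ with $\ip tt=1$, and we can take $\beta=xt$ and $\alpha_0=t\theta$. By \eqref{dI}, $x\theta=0$ and $xy\eta=0$. Adding an element of $V$ to $e$, we remove $\theta$. Adding an element of $V$ to $t$, we then remove the terms of $\eta$ divisible by $x$. So, in a suitable basis $(x,y,z,w)$ of $V$,
\[ I=ext+pxy+c\,eyz+\gamma,\qquad c\in\CC. \]
Since $de=xy$, we have $xyV\equiv0$. The weights $\frac16(1,1,3,2,2,4)$ on $(x,y,z,w,e,p)$ give weight 1 to the first three terms, and also to $xzw$ and $yzw$. They conclude.

\medskip\noindent\emph{The case $r=3$.} Let $V=\sn{x,y,z}$. We remove the term $n\,xy$ of $\alpha_0$ by replacing $p$ by $p+n-\frac12\ip nne$ and adjusting $M_0$ accordingly. Then
\[ I=e(xn_1+yn_2)+pxy+z(xn_3+yn_4)+e\eta+\gamma, \]
and for $\xi\in M_0$,
\begin{equation}\label{dxi}
d\xi=\ip\xi{n_1}ex+\ip\xi{n_2}ey+\ip\xi{n_3}zx+\ip\xi{n_4}zy.
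\end{equation}
The weights $\frac16(1,1,2,2,4)$ on $(x,y,z,e,p)$ give weight 1 to all terms of $I$ except $e\eta+\gamma$. So they conclude as soon as $e\La^2V\equiv0$. If $n_1$ and $n_2$ are independent, this follows from $(d\xi)V\equiv0$ and \eqref{dxi}.

Otherwise, choose $x,y$ so that $n_2=0\ne n_1$. The same argument gives $exV\equiv0$. If $n_4=0$, the weights $\frac18(1,2,3,3,5)$ on $(x,y,z,e,p)$ conclude, since $eyz$ then has weight 1.

Suppose that $n_4\neq0$. Modulo $exV+\La^3V$, we have
\[ d(py)=-xyn_1,\qquad (z\mapsto y)\cdot I=-xyn_3,\qquad (z\mapsto x)\cdot I=xyn_4. \]
By \eqref{dxi} and the injectivity of $d$, the vectors $n_1,n_3,n_4$ span $M_0$. Hence $xyM_0\equiv0$. Take $\xi\in M_0$ with $\ip\xi{n_4}=1$. Then
\[ 0\equiv d(e\xi)=xy\xi-e\,d\xi\equiv eyz. \]
So $e\La^2V\equiv0$, and the first weighting concludes.

\subsection{} Assume that $k=5$ and that $\ak$ contains a regular nilpotent map $N$. Then $r=3$. Choose a basis $(e_1,e_2,t,p_2,p_1)$ of $M$ whose non-zero products are $\ip{e_i}{p_i}=\ip tt=1$, and in which $N=e_1p_2+e_2t$. The map $N$ acts by
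\[ p_1\mapsto p_2\mapsto t\mapsto-e_2,\qquad e_2\mapsto-e_1\mapsto0, \]
and $N^3=-e_1e_2$. So, in a suitable basis $(x,y,z)$ of $V$,
\[ \rho=x(e_1p_2+e_2t)+\lambda\,ye_1e_2,\qquad\lambda\in\CC. \]

Let $v\in\{y,z\}$ and $m\in M$. The substitution $\xi\mapsto\xi+\ip\xi mv$, for $\xi\in M$, amounts to a change of the complement $M$. It adds $xv\,N(m)$ to $\alpha$, modulo $yzM$. We can thus assume that
\[ \alpha=xup_1+yzn,\qquad u\in\sn{y,z},\quad n\in M. \]

If $u\notin\CC y$, take $z=u$. Then weight $0$ on $x,y$ and weight $\frac12$ on $z$ conclude.

If $u\in\CC y$, the component of \eqref{dI} in $\La^3V\otimes M$ reads $xyz\,N(n)=0$, so $n\in\CC e_1$. The weights $\frac1{12}(1,3,5,4,5,6,7,8)$ on $(x,y,z,e_1,e_2,t,p_2,p_1)$ conclude.

\smallskip This proves Proposition \ref{nilp}. \qed

\section{Optimality of the bounds}\label{secex}

\subsection{} Exact 3-forms vanish on the kernel of the boundary map
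\[ \partial(X\wedge Y\wedge Z)=[X,Y]\wedge Z+[Y,Z]\wedge X+[Z,X]\wedge Y. \]
So it suffices to exhibit $c\in\La^3\g$ with $\partial c=0$ and $I(c)\ne0$. In each example, we give a basis of $\g^*$ and its non-zero products. Capital letters denote the dual basis of $\g$. Brackets are computed from $[X,Y]=\phi^{-1}(I(X,Y,\cdot))$.

\begin{ex}\label{ex14}
Take a basis $x_i,x_i'$ $(1\le i\le5)$, $t_j$ $(0\le j\le3)$, with $\ip{x_i}{x_i'}=\ip{t_j}{t_j}=1$. Let
\[ I=t_0x_1x_2+t_1x_1x_3+t_2x_2x_4+t_3(x_1+x_2)x_5+x_3x_4x_5. \]
The $x_i$ are closed and the $dt_j$ are decomposable, so \eqref{dI} holds. This defines a quadratic Lie algebra of dimension 14. It is 3-step nilpotent, hence metabelian. With $h_{ij}=X_i'\wedge X_j$, we have:
\[
\begin{array}{l|l|r|c}
\text{chain}&\text{boundary}&\text{coefficient in }c&\text{value of }I\\\hline
T_0X_1X_2&h_{11}+h_{22}&-3&1\\
T_1X_1X_3&h_{11}+h_{33}&2&1\\
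T_2X_2X_4&h_{22}+h_{44}&2&1\\
X_3X_4X_5&h_{33}+h_{44}+h_{55}&-2&1\\
T_3X_1X_5&h_{11}+h_{21}+h_{55}&1&1\\
T_3X_2X_5&h_{12}+h_{22}+h_{55}&1&1\\
T_1X_2X_3&h_{12}&-1&0\\
T_2X_1X_4&h_{21}&-1&0
\end{array}
\]
Thus $\partial c=0$ and $I(c)=1$.
\end{ex}

Nilpotent examples of dimension 12 appear in \cite{Cor} and \cite{CBR}. For completeness, we give one that can be checked by hand.

\begin{ex}\label{ex12}
Take the basis $x,y,e,f_1,f_2,t_1,t_2,q_1,q_2,p,x',y'$, with
\[ \ip x{x'}=\ip y{y'}=\ip ep=\ip{f_i}{q_i}=\ip{t_i}{t_i}=1. \]
Let
\[ I=xyp+x(eq_1+f_1t_1+ef_2)+y(eq_2+f_2t_2). \]
We find $de=xy$, $dp=-xq_1-xf_2-yq_2$ and
\begin{align*}
df_1&=xe,& dt_1&=xf_1,& dq_1&=-xt_1,\\
df_2&=ye,& dt_2&=yf_2,& dq_2&=xe-yt_2.
\end{align*}
Each product in \eqref{dI} vanishes. The differential of each basis vector involves only earlier ones, so the Lie algebra is nilpotent. Put $h_x=X'\wedge X$, $h_y=Y'\wedge Y$, $h_e=P\wedge E$ and $h_i=Q_i\wedge F_i$. Then:
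\[
\begin{array}{l|l|r|c}
\text{chain}&\text{boundary}&\text{coefficient in }c&\text{value of }I\\\hline
XYP&h_x+h_y-h_e&2&1\\
XEQ_1+XQ_2T_1&h_x+h_e-h_1&-3&1\\
XF_1T_1&h_x+h_1&-3&1\\
YEQ_2&h_y+h_e-h_2&1&1\\
YF_2T_2&h_y+h_2&-3&1\\
XEF_2+YEF_1&h_x+h_e+h_2&4&1
\end{array}
\]
Thus $\partial c=0$ and $I(c)=-2$.
\end{ex}

\begin{rem}
A non-Abelian $\g$ is singular when $I$ lies in the ideal generated by one linear form. In Example \ref{ex12}, $I$ lies in the ideal generated by two. So \cite[Theorem 6]{DPU} does not extend in this direction, even for nilpotent algebras.
\end{rem}

\subsection{} We can now finish the proofs of Theorems 4 and 5.

\begin{prop}\label{sharp}
In each dimension $n\ge12$, some nilpotent Lie algebra has infinitely many i-isomorphism classes of metrics. In each dimension $n\ge14$, some metabelian Lie algebra does.
\end{prop}

\begin{proof}
Add a central summand to Examples \ref{ex12} and \ref{ex14}. The resulting algebras are not exact, so Corollary \ref{moduli} applies.
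\end{proof}

Below these dimensions, Propositions \ref{metab} and \ref{nilp} give $[I]=[I']=0$. Then any isomorphism satisfies the condition of Theorem 2, and Theorem 4 follows.

\begin{cor}\label{fields}
Let $\hk$ be a Lie algebra over a field of characteristic zero. If $\hk$ is nilpotent of dimension at most $11$, or metabelian of dimension at most $13$, then its Koszul map vanishes. Over every such field, both bounds are optimal.
\end{cor}

\begin{proof}
Let $S$ be an invariant symmetric bilinear form on $\hk$. The pair $(\hk,S)$ is defined over a finitely generated subfield, which embeds in $\CC$. Exactness of $I_S$ is a linear condition, unaffected by field extension. So we may work over $\CC$.

The kernel of $S$ is an ideal, and $I_S$ is the pull-back of the 3-form of the quadratic Lie algebra $\hk/\ker(S)$. That 3-form is exact by Proposition \ref{metab} or \ref{nilp}. Finally, Examples \ref{ex14} and \ref{ex12} are defined over $\mathbb Q$.
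\end{proof}

\begin{rem}
Let $n(c)$ be the least dimension of a nilpotent Lie algebra of class at most $c$ with $K\neq0$. By \cite{Cor}, there is no such algebra for $c\le2$. We have $n(3)=14$ and, using Cornulier's example, $n(c)=12$ for $c\ge7$. For $c=4,5,6$, our results give only $12\le n(c)\le14$.
\end{rem}

\section{Appendix}

The following elementary fact was used in Section \ref{secnil}.

\begin{lem}\label{app}
Let $M$ be a quadratic vector space of dimension at most $5$. Let $\ak\neq0$ be a subspace of $\ok(M)=\La^2M$ consisting of commuting nilpotent maps. Then one of the following holds:
\begin{enumerate}
\item $\ak\subset e\wedge e^\perp$ for some non-zero isotropic $e\in M$;
\item $\dim M=5$, $\ak$ contains a regular nilpotent map $N$, and $\ak\subset\sn{N,N^3}$.
\end{enumerate}
\end{lem}

\begin{proof}
A non-zero nilpotent element of $\ok(M)$ has Jordan type $(5)$, $(3,1^j)$ or $(2,2,1^j)$.

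If $N\in\ak$ has type $(5)$, every element of $\ak$ is a polynomial in $N$. Skew-symmetry forces this polynomial to be odd, and we get (2).

If $N\in\ak$ has type $(3,1^j)$, then $N=e\wedge t$ with $e$ isotropic, $\ip et=0$ and $\ip tt=1$. Any $N'\in\ak$ preserves $\im(N^2)=\CC e$ and $\im(N)=\sn{e,t}$. So it kills $e$, and the map it induces on $e^\perp/\CC e$ kills $t$. The orthogonal of $t$ in this quotient has dimension at most 2, so it carries no non-zero nilpotent skew-symmetric map. Hence the induced map is zero, which means that $N'\in e\wedge e^\perp$.

In the remaining case, every non-zero element of $\ak$ is a decomposable bivector with totally isotropic support. A linear space of decomposable bivectors either has a common factor or equals $\La^2U$ with $\dim U=3$. In the latter case $U$ would be totally isotropic, which is impossible in dimension at most 5. A common factor $e$ gives (1).
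\end{proof}

\end{document}
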